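# Non-toral elementary abelian subgroups of exceptional groups: a proof from commuting triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of non-toral elementary abelian $p$-subgroups of the exceptional algebraic groups, with their element classes, centralisers and normaliser quotients, as tabulated by An, Dietrich and Litterick. With one exception, such a subgroup of a simply connected group contains a non-toral subgroup of rank three, whose centraliser can be read from the root system. The adjoint groups are obtained from $E_8$. The proof works directly in every characteristic other than $p$, and uses neither an earlier classification nor a computer.

## 1. Introduction

The elementary abelian $p$-subgroups of a finite group of Lie type govern its $p$-local and radical subgroups. An, Dietrich and Litterick [ADL] study them inside the ambient algebraic group. Toral subgroups are controlled by the Weyl group, and the Lang–Steinberg theorem gives the descent to finite groups. The substantial part of their work is the classification of non-toral subgroups in exceptional types [ADL, Propositions 6.1 and 6.3].

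That classification has several layers. Griess [Gr] found the maximal subgroups and gave torality criteria. Andersen, Grodal, Møller and Viruel [AGMV, §8] treated odd primes, and Yu [Yu1] treated $p=2$ for compact adjoint groups. In [ADL] these results are transferred to positive characteristic and completed by Magma calculations and a case-by-case determination of centralisers. Here we replace all of these steps by one argument.

### 1.1. Main results and structure of the paper

**Theorem 1.1.** *Let $G$ be a simple algebraic group of exceptional type over an algebraically closed field of characteristic different from $p$. The conjugacy classes of non-toral elementary abelian $p$-subgroups $E\le G$, the classes of their elements, and the groups $C_G(E)$ and $N_G(E)/C_G(E)$ are as described in Section 5.1. The numbers of classes are as follows.*

| | $G_2$ | $F_4$ | $E_{6,\rm sc}$ | $E_{6,\rm ad}$ | $E_{7,\rm sc}$ | $E_{7,\rm ad}$ | $E_8$ |
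|---|---|---|---|---|---|---|---|
| $p=2$ | 1 | 3 | 3 | 3 | 11 | 46 | 35 |
| $p=3$ | 0 | 1 | 2 | 8 | 2 | 2 | 7 |
| $p=5$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 |

*There are none for $p>5$.*

The proof has three steps.

1. In a simply connected group, a non-toral $V\cong p^3$ has centraliser $V\times H$, with $H$ of rank at most four (Proposition 4.3).
2. Every non-toral $E$ contains such a $V$, apart from one group $2^5\le E_8$ (Proposition 4.4). So $E=V\times U$ with $U\le H$, and what remains is linear algebra.
3. Subgroups of $E_{6,\rm ad}$ and $E_{7,\rm ad}$ correspond to subgroups of $E_8$ with a marked element (Lemma 5.2).

Section 6 records the standard treatment of toral subgroups and of finite groups, for which we claim no simplification.

Several ingredients are known, although we prove what we need of them. Lemmas 4.1 and 4.2 are special cases of the theory of commuting triples of Borel, Friedman and Morgan [BFM] and Kac and Smilga [KS]; the latter also compute centralisers of triples. Reduction of abelian subgroups to Levi subgroups is also used in [Yu2]. The groups $p^3$ and $2^5$ go back to Alekseevskii [Al]. Lemma 3.2 combines Wood's dictionary between spin groups and codes [Wo] with the usual weight bound for Reed–Muller codes. The invariants in Section 5.3 are those of [Yu1], which also relates subgroups of $E_7$ and $E_8$. Our contribution is to derive the whole classification from triples.

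## 2. Notation

Algebraic groups are identified with their points over an algebraically closed field $K$ of characteristic $\ell\ne p$. A subgroup is *toral* if it lies in a torus. We write $\chi_G$ for the Brauer character of $\mathrm{Lie}(G)$, and $\mathrm{Out}_G(E)=N_G(E)/C_G(E)\le \mathrm{GL}(E)$. For abelian $A$, put $A_{(p)}=\{a\in A: a^p=1\}$.

The symbol $T_n$ denotes an $n$-dimensional torus. Extensions, split extensions and central products are written $A.B$, $A{:}B$ and $A\circ B$. The wreath product $I\wr 2^r$ is the regular one. Roots are numbered as in [Bo].

A *triple* in $G$ is an ordered triple of commuting $p$-elements whose $p$-th powers lie in $Z(G)$.

## 3. Preliminaries

### 3.1. Semisimple elements of small order

We use the following standard facts; see [MT, §§12, 14], [St] and [KS, §§2–3].

**(S1)** If $A$ is a finite abelian $p$-subgroup of a reductive group $G$, then $C_G(A)^\circ$ is reductive with Lie algebra $\mathrm{Lie}(G)^A$. Its dimension is therefore the average of $\chi_G$ over $A$. The centraliser of a torus is a Levi subgroup.

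**(S2)** If $G$ is simply connected, so are the derived groups of its Levi subgroups, and centralisers of semisimple elements are connected. In particular, two commuting semisimple elements generate a toral subgroup.

**(S3)** In a simple simply connected group, classes of $p$-elements correspond to the points of $p$-power order in the fundamental alcove. The diagram of the centraliser consists of the nodes of the extended diagram whose walls contain the point. So the centraliser is semisimple only at a vertex. The vertex opposite a node of mark $n$ has order $n$ modulo the centre. If $n^\vee$ is the corresponding coroot mark, the fundamental group of its centraliser is generated by $\frac1{n^\vee}\sum n_i^\vee\alpha_i^\vee$, summed over the other nodes. An involution has $\chi_G\ge-\operatorname{rank}G$ (Cartan's inequality).

**(S4)** A pair in $\mathrm{SL}_p$ whose commutator is a given nontrivial scalar is irreducible and unique up to conjugacy. Its members have $p$-th power $(-1)^{p-1}$. Its image $P\cong p^2$ represents the only class of non-toral elementary abelian $p$-subgroups of $\mathrm{PGL}_p$. More generally, $\mathrm{PGL}_{p^n}$ has one class of irreducible subgroups $p^{2n}$. These are self-centralising, with normaliser quotient $\mathrm{Sp}_{2n}(p)$.

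We use the class labels of [ADL]. The values of $\chi_G$, obtained from (S3), are:

- $G_2$: 2A $(-2)$.
- $F_4$: 2A $(-4)$, 2B $(20)$, 3C $(-2)$.
- $E_6$: 2A $(-2)$, 2B $(14)$, 3C $(-3)$, 3D $(6)$, and 3AB $(15)$ in $E_{6,\rm ad}$.
- $E_7$: 3B $(52)$, 3C $(-2)$, and the involutions 2BC $(5)$, 4A $(-7)$, 4H $(25)$ of $E_{7,\rm ad}$.
- $E_8$: 2A $(24)$, 2B $(-8)$, 3A $(-4)$, 3B $(5)$, 3D $(77)$, 5C $(-2)$.

In $E_8$, the classes 2A, 2B, 3A, 3B have centralisers $\mathrm{SL}_2\circ E_7$, $\mathrm{HSpin}_{16}$, $\mathrm{SL}_9/3$, $\mathrm{SL}_3\circ E_6$. Let $\mu$ be the $\mathbb F_2$-valued indicator function of 2A in $E_8$. On the 2-torsion of a maximal torus, which is the root lattice modulo 2, it is the quadratic form $\frac12(x,x)$.

In $E_{7,\rm sc}\le E_8$, the central involution $c$ forms the class 2A. The other involutions form classes 2B and 2C, on which $\mu=1$ and $\mu=0$ respectively.

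### 3.2. Torality

**Lemma 3.1.** *Let $A,B$ be finite abelian $p$-subgroups of a connected reductive group $G$, and let $S$ be a torus.*

(a) *If $A$ is toral and $S$ centralises $A$, then $AS$ is toral.*

(b) *If $S$ is a maximal torus of both $C_G(A)$ and $C_G(B)$, then every $g$ with ${}^gA=B$ lies in $C_G(B)^\circ N_G(S)$.*

*Proof.* Use the conjugacy of maximal tori in $C_G(A)^\circ$ and in $C_G(B)^\circ$ respectively. ∎

**Lemma 3.2.** *Let $A$ be a finite abelian $p$-subgroup of $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{Spin}_n$.*

(a) *In the first two cases, or if $p$ is odd, $A$ is toral.*

(b) *Let $p=2$ and $A\le\mathrm{Spin}_n$. Suppose that $A$ is non-toral but its three-generator subgroups are toral. Then $n\ge15$. If $n=16$, the image of $A$ in $\mathrm{PSO}_{16}$ is the image of the regular representation of $2^4$.*

*Proof.* Decompose the natural module into weight spaces for $A$. When there is a form, the spaces for $\lambda\ne\lambda^{-1}$ are totally singular and dual to each other, and the others are non-degenerate. This gives (a).

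For (b), add a trivial summand if $n$ is odd. Let $\Sigma$ be the set of weights with $\lambda^2=1$ and odd multiplicity. Then $A$ is toral exactly when $\Sigma$ is empty. Applying this to $\langle a_1,a_2,a_3\rangle$ shows that each sign pattern on $a_1,a_2,a_3$ is taken by an even number of members of $\Sigma$.

Choose $a_1$ non-constant on $\Sigma$, and keep the smaller of the two resulting parts. Repeat with $a_2$ and $a_3$. Each part kept is non-empty and of even size, so $|\Sigma|\ge16$.

If $n=16$, equality holds, and every non-constant $a_1$ splits $\Sigma$ evenly. Thus the image of $A$ in $\mathrm{SO}_{16}$ is elementary abelian and multiplicity-free, and its non-scalar elements have trace zero. A complement to the scalars therefore acts by its regular representation. ∎

## 4. Commuting triples

### 4.1. Triples with finite centraliser

**Lemma 4.1.** *Let $X$ be simple and simply connected, with centre $Z$. Then $X$ has a triple with finite centraliser exactly in the cases*
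$$p=2:\ G_2,\ B_3,\ D_4;\qquad p=3:\ F_4,\ E_6;\qquad p=5:\ E_8 .$$
*In each case there is a subgroup $V\cong p^3$ such that every such triple is conjugate to a basis of $V$. Moreover $C_X(V)=V\times Z$, and $N_X(V\times Z)$ induces $\mathrm{Hom}(V,Z){:}\mathrm{SL}(V)$ on $V\times Z$.*

*Proof.* Consider such a triple. By Lemma 3.2, $X$ is not of type $A$ or $C$, and it is exceptional if $p$ is odd. Each non-central element generated by the triple has semisimple centraliser, since the connected centre of that centraliser commutes with the triple. So the element corresponds to a vertex of mark $p$.

The triple defines a homomorphism $p^3\to X/Z$ over which $\chi_X$ sums to zero. Hence
$$\dim X+(p^3-1)\chi_{\min}\le0,$$
where $\chi_{\min}$ is the least value of $\chi_X$ at a vertex of mark $p$.

- For $p=2$, let $n$ be the rank and $h$ the Coxeter number. Then $\dim X=n(h+1)$ and $\chi_{\min}\ge-n$, so $h\le6$.
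- For $p=3$, the values of $\chi_{\min}$ for $G_2,F_4,E_6,E_7,E_8$ are $5,-2,-3,-2,-4$.
- For $p=5$, only $E_8$ has such a vertex, and $\chi_{\min}=-2$.

This leaves the listed groups, and in each of them equality holds. So the homomorphism is injective and each of its nontrivial values has trace $\chi_{\min}$. There is exactly one vertex $z$ with this trace. By (S3),
$$C_X(z)=\mathrm{SL}_p^k/\langle\kappa\rangle,$$
where $\kappa$ has order $p$ and is nontrivial in every factor. Here $k=2,3,4;\ 2,3;\ 2$ in the order listed, and $|Z|=p^{k-2}$.

We may take $z$ as the first entry. Lifts of the other two entries have commutator $\kappa^i$, and $\kappa^i\ne1$ as the triple is non-toral. By (S4), each $i\in\{1,\dots,p-1\}$ gives exactly one class of triples with finite centraliser. All $p-1$ classes arise from one triple by taking powers of its last entry, and this triple generates a group $V\cong p^3$.

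After multiplication by an element of $V$, any element of $C_X(V)$ has a lift commuting with both chosen lifts. That lift is central by Schur's lemma. Thus $|C_X(V)|\le p^{k+1}=|V\times Z|$.

Finally, $\mathrm{Hom}(V,Z){:}\mathrm{GL}(V)$ permutes the $p-1$ classes transitively. Its subgroup $\mathrm{Hom}(V,Z){:}\mathrm{SL}(V)$ is generated by $p$-elements, so it fixes every class. Having index $p-1$, it is the full stabiliser. ∎

**Lemma 4.2.** *Let $(x_i)$ be a non-toral triple in a simple simply connected group $G$. Let $S^\circ$ be a maximal torus of its centraliser, and put $L=C_G(S^\circ)$. Then $L'$ is one of the groups in Lemma 4.1, and $x_i=v_iu_i$ with $u_i\in S^\circ$ and $(v_i)$ a triple with finite centraliser in $L'$.*

*Proof.* Factorise $x_i$ into $p$-elements in $L=L'S^\circ$. The $v_i$ form a triple in $L'\ne1$. By maximality of $S^\circ$, their centraliser in $L'$ contains no nontrivial torus, so it is finite. Hence no factor of $L'$ has type $A$. A subdiagram of a connected Dynkin diagram has at most one component of another type. ∎

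### 4.2. Local structure

Let $G$ be exceptional and simply connected. Its diagram has at most one subdiagram of a type listed for $p$ in Lemma 4.1. If there is none, every triple is toral. Otherwise let $L$ be the corresponding Levi subgroup, and put
$$X=L',\quad Z=Z(X),\quad S=Z(L),\quad \bar S=S_{(p)}/Z,\quad M=V\times S_{(p)} .$$

For $\sigma\in\mathrm{Hom}(V,S_{(p)})$, let $V_\sigma=\{v\sigma(v):v\in V\}$, and let $j$ be the rank of the induced map $\bar\sigma:V\to\bar S$. Let $\Omega$ be the group of automorphisms of $S_{(p)}$ that preserve $Z$ and fix $Z(G)_{(p)}$ pointwise. Then
$$\Gamma=\mathrm{Hom}(V,Z){:}(\mathrm{SL}(V)\times\Omega)$$
acts on $M$.

**Table 1.** The last column gives the class of $vu\in M$, where $v\in V$ and $u\in S_{(p)}$, in four cases: $v\ne1,u\in Z$; $\ v\ne1,u\notin Z$; $\ v=1\ne u\in Z$; $\ v=1,u\notin Z$.

| $p$ | $G$ | $X$ | $\Psi$ | $H_0;H_1;H_2$ | Classes |
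|---|---|---|---|---|---|
| 2 | $G_2$ | $G_2$ | – | $1$ | 2A, –, –, – |
| 2 | $F_4$ | $B_3$ | $BC_1$ | $\mathrm{PGL}_2$ | 2A, –, 2B, – |
| 2 | $E_6$ | $D_4$ | $A_2$ | $\mathrm{SL}_3$ | 2A, –, 2B, – |
| 2 | $E_7$ | $D_4$ | $C_3$ | $\mathrm{Sp}_6;\ \mathrm{Sp}_6$ | 2B, 2C, 2C, 2B or $c$ |
| 2 | $E_8$ | $D_4$ | $F_4$ | $F_4;\ \mathrm{PSp}_8;\ \mathrm{PSO}_8$ | 2A, 2B, 2B, 2A |
| 3 | $F_4$ | $F_4$ | – | $1$ | 3C, –, –, – |
| 3 | $E_6$ | $E_6$ | – | $Z$ | 3C, –, central, – |
| 3 | $E_7$ | $E_6$ | $A_1$ | $\mathrm{SL}_2$ | 3C, –, 3B, – |
| 3 | $E_8$ | $E_6$ | $G_2$ | $G_2;\ \mathrm{PGL}_3$ | 3B, 3A, 3B, 3D |
| 5 | $E_8$ | $E_8$ | – | $1$ | 5C, –, –, – |

**Proposition 4.3.**

(a) *Every non-toral subgroup $p^3$ of $G$ is conjugate to some $V_\sigma$.*

(b) *A subgroup of $M$ is non-toral if and only if it projects onto $V$. The isomorphisms between such subgroups induced by $G$ are exactly the restrictions of elements of $\Gamma$.*

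(c) *The class of $V_\sigma$ depends only on $j$; write $V_j$ for a representative. Then $C_G(V_j)=V_j\times H_j$, with $H_j$ as in Table 1. If $L\ne G$, then $S$ is a maximal torus of $H_j$.*

(d) *The elements of $M$ lie in the classes given in Table 1.*

*Proof.* Part (a) follows from Lemmas 4.1 and 4.2. If $L=G$, Lemma 4.1 gives everything. So assume $L\ne G$.

*The torus.* The character group of $S$ is the weight lattice modulo the roots of $X$. The weight lattice has a basis consisting of the simple roots, except that $\alpha_1$ is replaced by $\frac13(\alpha_1-\alpha_3+\alpha_5-\alpha_6)$ in $E_6$, and $\alpha_7$ by $\frac12(\alpha_2+\alpha_5+\alpha_7)$ in $E_7$. So $S$ is a torus. The restricted roots span a sublattice of index 3 in $E_6$, index 2 in $E_7$, and index 1 otherwise.

If $E\le M$ projects onto $V$, then $C_L(E)=V\times S$. Hence $S$ is a maximal torus of $C_G(E)$, and $E$ is non-toral. The other subgroups of $M$ are toral by (S2).

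*The roots.* Deleting the coordinates of $X$ from the root tables in [Bo] shows that the nonzero weights of $S$ on $\mathrm{Lie}(G)$ form the system $\Psi$ in Table 1. Count all roots of $A_1$ and $A_2$ as short. A short weight space is a minuscule $X$-module of dimension $p^3$, on which $Z$ acts by a nontrivial character. A long weight space is one-dimensional, except in $BC_1$, where it is the natural module for $\mathrm{SO}_7$.

By Lemma 4.1, each $v\in V\setminus1$ is $X$-conjugate to all elements of $vZ$. Its trace on a short weight space is therefore zero, so **each short weight space is a regular $V$-module**. On the natural module for $\mathrm{SO}_7$ its trace is $-1$, so $V$ has no fixed vector there.

It follows that the roots of $H=C_G(V_\sigma)^\circ$ are the short roots, together with the long roots of multiplicity one that are trivial on $\sigma(V)$. With the character group of $S$, this determines $H$ for $G\ne E_8$.

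In $E_8$ the long roots are trivial on $Z$, and their common kernel has order $|Z|$, so it equals $Z$. For $p=3$, no long root is trivial on $S_{(3)}$, which gives $H=G_2$ or $\mathrm{PGL}_3$. For $p=2$, write $S=\{(t_1,t_2,t_3,t_4)\}/\pm1$. The short roots are $t_a^{\pm1}t_b^{\pm1}$, and the long roots are $t_a^{\pm2}$ and $t_1^{\pm1}t_2^{\pm1}t_3^{\pm1}t_4^{\pm1}$. Then
$$S_{(2)}=Z\times\langle y,y'\rangle,\qquad y=(-1,1,1,1),\qquad y'=(i,i,i,i),$$
where $i^2=-1$ and $Z$ consists of the even sign vectors. Taking $\sigma(V)=1$, $\langle y\rangle$, $\langle y,y'\rangle$ gives $H=F_4$, $\mathrm{PSp}_8$, $\mathrm{PSO}_8$.

*Fusion.* The Weyl group $W_0$ of $H_0$ induces $\Omega$ on $S_{(p)}$. In $E_8$ this follows by comparing orders: both groups have order $1152/2$ for $p=2$, and $12$ for $p=3$. For $(E_7,2)$, the invariant subgroup $Z$ consists of the even sign vectors in $\mathrm{Sp}_6$, so $S_{(2)}=Z\times\langle c\rangle$ and $\Omega=\mathrm{Sym}_3$. In the other cases $Z=S_{(p)}$ and the claim is immediate. Together with Lemma 4.1, this shows that $G$ induces all of $\Gamma$. It also shows that the class of $V_\sigma$ depends only on $j$.

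Conversely, by Lemma 3.1(b) we need only consider conjugation by $N_G(S)$. The group $N_G(S)/L$ acts faithfully on $\Psi$, preserving multiplicities. It therefore equals $W_0$: the only other candidate is $-1$ for $\Psi=A_2$, and this acts nontrivially on the weight lattice of $E_6$ modulo its root lattice. So $N_G(S)=X\,N_{H_0}(S)$. An element of $X$ that conjugates one non-toral subgroup of $M$ to another normalises $VS\cap X=V\times Z$. Lemma 4.1 now gives (b).

*Components.* Modulo $H$, an element of $C_G(V_\sigma)$ normalises $S$. It induces an element of $W_0$ that fixes $\bar\sigma(V)$ pointwise. These elements form the Weyl group of $H$, since both subgroups have the same index in $W_0$. The index is $3$ or $6$ for $(E_8,2)$ with $j=1$ or $2$, it is $2$ for $(E_8,3)$ with $j=1$, and it is $1$ otherwise. Thus $C_G(V_\sigma)=H\,C_L(V_\sigma)=HV_\sigma$. Since $V_\sigma\cap H\le Z(H)\le S$, the product is direct.

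*Classes.* For $v\ne1$, the weight spaces give
$$\chi_G(vu)=\chi_X(v)+\dim S+\sum_{\rm long}\alpha(u),$$
$$\chi_G(u)=\dim L+\sum_{\rm long}\alpha(u)+p^3\sum_{\rm short}\alpha(u).$$
For $BC_1$, the long sums are replaced by $-2$ and $14$ respectively. These formulas give (d). The row $(E_7,2)$ is the restriction of the row $(E_8,2)$. ∎

### 4.3. Reduction to triples

**Proposition 4.4.** *Let $G$ be exceptional and simply connected. Let $A$ be a non-toral finite abelian $p$-subgroup with $A^p\le Z(G)$, all of whose triples are toral. Then $G=E_8$ and $p=2$. Moreover, for every $z\in A\setminus1$ we have $C_G(z)=\mathrm{HSpin}_{16}$, and $A/\langle z\rangle\le\mathrm{PSO}_{16}$ is the image of the regular representation of $2^4$.*

*Proof.* We use induction on $\dim G$. Take any non-central $z\in A$, and put $C=C_G(z)$. Consider the covering
$$Z(C)^\circ\times C_1\times\dots\times C_m\to C,$$
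with each $C_i$ simple and simply connected.

For $x,x'\in A$, the group $\langle z,x,x'\rangle$ lies in a torus, necessarily inside $C$. So the preimage of $A$ is abelian. Let $A_i$ be the projection of its Sylow $p$-subgroup to $C_i$. Some $A_i$, say $A_1$, is non-toral. By Lemma 3.2 and (S3), $C_1$ has type $B_3$, $B_4$, $D_n$ with $4\le n\le8$, $E_6$ or $E_7$, and the other factors have type $A$.

Suppose $A_1$ contains a non-toral triple. Take a corresponding triple in $A$, and let $S_1$ be a maximal torus of its centraliser in $C$. By Lemma 4.2, $C_C(S_1)$ has connected centre $S_1$ and root system $B_3$, $D_4$ or $E_6$. The last two occur only when $G$ is simply laced. The root system of $C_G(S_1)$ contains this one and has the same rank, so the two are equal. Thus $C_G(S_1)\le C$.

The triple is toral in $G$. By Lemma 3.1(a), it then lies in a torus of $C_G(S_1)\le C$, which is a contradiction.

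So all triples of $A_1$ are toral. Induction excludes $E_6$ and $E_7$, and Lemma 3.2 leaves only the stated case. ∎

## 5. Non-toral subgroups of exceptional algebraic groups

### 5.1. Statement of results

For $r=0,1,2$ respectively, put
$$Y_r=\mathrm{Sp}_6,\ \ \mathrm{Sp}_2\times\mathrm{Sp}_4,\ \ \mathrm{SL}_2^3;$$
$$Y_r'=\mathrm{GL}_3,\ \ T_1\times\mathrm{GL}_2,\ \ T_3;\qquad Y_r''=\mathrm{PGL}_2,\ \ T_1.2,\ \ 2^2 .$$

**(A) Simply connected groups, except $(E_8,2)$.** The classes are those of the groups $E=V_j\times U$ in Table 2, together with two further groups. In the table, $Z_r\le Z$ has rank $r$, and $\Omega_U$ is the group induced on $U$ by its stabiliser in $\Omega$. With $\Pi_0=\mathrm{SL}_3(p)$ and $\Pi_1=p^2{:}\mathrm{GL}_2(p)$,
$$C_G(E)=p^3\times C_{H_j}(U),\qquad \mathrm{Out}_G(E)=\mathrm{Hom}(V,U\cap Z){:}(\Pi_j\times\Omega_U).$$
The classes of elements are given by Table 1.

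**Table 2.**

| $(G,p)$ | $j$ | $U$ | $C_{H_j}(U)$ | $\Omega_U$ |
|---|---|---|---|---|
| $(G_2,2)$, $(F_4,3)$, $(E_8,5)$ | 0 | $1$ | $1$ | $1$ |
| $(F_4,2)$ | 0 | $Z_r$, $r\le1$ | $Y_r''$ | $1$ |
| $(E_6,2)$ | 0 | $Z_r$, $r\le2$ | $\mathrm{SL}_3;\ \mathrm{GL}_2;\ T_2$ | $\mathrm{GL}_r(2)$ |
| $(E_7,2)$ | 0, 1 | $Z_r$, $r\le2$ | $Y_r$ | $\mathrm{GL}_r(2)$ |
| $(E_7,2)$ | 0 | $Z_r\times\langle c\rangle$, $r\le2$ | $Y_r$ | $\mathrm{GL}_r(2)$ |
| $(E_7,2)$ | 0 | $Z_r\times\langle cu\rangle$, $u\in Z\setminus Z_r$, $r\le1$ | $Y_{r+1}$ | $2^r$ |
| $(E_6,3)$ | 0 | $1;\ Z$ | $3;\ 3$ | $1;\ 1$ |
| $(E_7,3)$ | 0 | $1;\ Z$ | $\mathrm{SL}_2;\ T_1$ | $1;\ 2$ |
| $(E_8,3)$ | 0 | $1;\ Z;\ \langle u\rangle\not\le Z;\ S_{(3)}$ | $G_2;\ \mathrm{SL}_3;\ \mathrm{GL}_2;\ T_2$ | $1;\ 2;\ 2;\ \mathrm{Dih}_{12}$ |
| $(E_8,3)$ | 1 | $1;\ Z$ | $\mathrm{PGL}_3;\ T_2{:}3$ | $1;\ 2$ |

The two further groups are self-centralising:

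- $V_0\times P=2^5\le F_4$, with distribution $2\mathrm A_{28}\mathrm B_3$ and $\mathrm{Out}_G=2^6{:}(\mathrm{SL}_3(2)\times\mathrm{Sym}_3)$;
- $V_1\times P=3^5\le E_8$, with distribution $3\mathrm A_{162}\mathrm B_{80}$ and $\mathrm{Out}_G=3^4{:}\mathrm{CSp}_4(3)$.

For $(E_{6,\rm ad},2)$ and $(E_{7,\rm ad},3)$, take the images of the subgroups and their centralisers. The normaliser quotients are unchanged.

**(B) $(E_8,2)$.** Let $R$ be the group of periods of $\mu|_E$, and let $r$ be its rank. Then
$$\mathrm{Out}_G(E)=\mathrm{Aut}(E,\mu)=\mathrm{Hom}(E/R,R){:}(\mathrm{GL}_r(2)\times\Delta),$$
where $\Delta=\mathrm{Aut}(E/R,\mu)$. Write $\nu$, or $\nu_n$, for the indicator function of the nonzero vectors of $\mathbb F_2^n$. Write $\perp$ for the sum of functions on a direct sum. The names below are those of [Yu1] and [ADL].

*Type I* ($F_{r,s}$, with $r\le2$ and $s\le3$). On $E/R$ we have $\mu=\nu_3\perp\nu_s$. The group $\Delta$ is $\mathrm{GL}_3(2)\times\mathrm{GL}_s(2)$ for $s\le2$, and $\mathrm{GL}_3(2)\wr2$ for $s=3$. The centraliser is $2^3\times C_{r,s}$, where $C_{r,0}=F_4,\ \mathrm{Spin}_9,\ \mathrm{Spin}_8$ and
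$$C_{r,1}=(\mathrm{SL}_2\times Y_r)/\pm1,\qquad C_{r,2}=\big((T_1\times Y_r')/\pm1\big).2,\qquad C_{r,3}=2^3\times Y_r''.$$

*Type II* ($F_{\epsilon,\delta,r,s}$, with $e=\epsilon+2\delta\le2$ and $r+s\le2$). Put $n=2+e+2s$ and $m=2^{2-r-s}$. Then $E/R=\mathbb F_2\oplus\mathbb F_2^n$, and
$$\mu(\tau,a)=(1+\tau)Q(a),\qquad Q=\nu_2\perp\nu_e\perp(x_1x_2)^{\perp s}.$$
Here $\Delta=2^n{:}\mathrm O(Q)$, where $\mathrm O(Q)=\mathrm O_n^-(2),\ \mathrm O_n(2),\ \mathrm O_n^+(2)$ for $e=0,1,2$. The respective centralisers are
$$2^{3+2s}\times(\mathrm{Sp}_{2m}\wr2^r)/\pm1,\qquad 2^{3+2s}\times\big((\mathrm{GL}_m\wr2^r)/\pm1\big).2,\qquad 2^{5+2s}\times(\mathrm O_m\wr2^r)/\pm1 .$$

*Type III* ($F''_{r,2}$, with $r\le3$). On $E/R=2^3$, the function $\mu$ is the indicator of one nonzero vector, and $\Delta=2^2{:}\mathrm{Sym}_3$. The centraliser is
$$2^3\times\big((\mathrm O_{2^{3-r}}\wr2^r)\cap\mathrm{SO}_8\big)/\pm1 .$$

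*Type IV* ($F_5'$). Here $E=2^5$ and $\mu=0$, with $\mathrm{Out}_G(E)=\mathrm{GL}_5(2)$ and $C_G(E)=2^{5+10}$.

**(C) $(E_{7,\rm ad},2)$.** The classes are those of the groups $E=\hat E/\langle z\rangle$ in Table 3, where $\hat E\le E_8$ is as in (B) and $z\in\hat E\cap2\mathrm A$. A nontrivial coset $\{x,xz\}$ lies in 4H, 2BC or 4A according as two, one or none of its members lie in 2A. We have
$$\mathrm{Out}_G(E)=\mathrm{Hom}(E/R,R){:}(\mathrm{GL}_r(2)\times\Delta').$$
A star means the centraliser in (B), with a direct factor of order 2 removed.

**Table 3.**

| $\hat E$ | $z$ | Name | $C_G(E)$ | $\Delta'$ |
|---|---|---|---|---|
| I | in $V_0$ | $F_{r,s}$ | $*$ | $\mathrm{GL}_2(2)\times\mathrm{GL}_s(2)$ |
| I, $s=1$ | $y$ | $F_r''$ | $2^3\times Y_r/\pm1$ | $\mathrm{GL}_3(2)$ |
| I, $s=2$ | $y$ | $F_{r,3}'$ | $2^3\times(Y_r'/\pm1).2$ | $\mathrm{GL}_3(2)$ |
| II, $e\ne1$ | in $V_1$ | $F_{0,\delta,r,s}$ | $*$ | $2^{n-1}{:}\mathrm{Sp}_{n-2}(2)$ |
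| II, $e=1$ | in $V_1$ | $F_{1,0,r,s}$ | $*$ | $2^{n-1}{:}(2^{2s}{:}\mathrm{Sp}_{2s}(2))$ |
| II, $e=1$ | radical vector of $Q$ | $F''_{r,s+1}$ | $2^{3+2s}\times((\mathrm{GL}_m\wr2^r)/T_1).2$ | $2^{n-1}{:}\mathrm{Sp}_{n-1}(2)$ |
| III | in $V_2$ | $F_r'$ | $*$ | $\mathrm{GL}_2(2)$ |

**(D) $(E_{6,\rm ad},3)$.** The classes are listed in Table 4. In the first seven rows, $E=\hat E/\langle z\rangle$ with $\hat E\le E_8$ as in (A) and $z\in V_j\cap3\mathrm B$. The last row is the image of $V\times Z\le E_{6,\rm sc}$.

**Table 4.**

| $\hat E$ | $E$ | Distribution | $C_G(E)$ | $\mathrm{Out}_G(E)$ |
|---|---|---|---|---|
| $V_0$ | $3^2$ | $3\mathrm D_8$ | $3^2\times G_2$ | $\mathrm{SL}_2(3)$ |
| $V_1$ | $3^2$ | $3\mathrm C_6\mathrm D_2$ | $3^2\times\mathrm{PGL}_3$ | $6$ |
| $V_0\times Z$ | $3^3$ | $3\mathrm C_2\mathrm D_{24}$ | $3^2\times\mathrm{SL}_3$ | $3^2{:}(\mathrm{SL}_2(3)\times2)$ |
| $V_0\times\langle u\rangle$ | $3^3$ | $3\mathrm{AB}_2\mathrm C_{16}\mathrm D_8$ | $3^2\times\mathrm{GL}_2$ | $\mathrm{SL}_2(3)\times2$ |
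| $V_1\times Z$ | $3^3$ | $3\mathrm C_{20}\mathrm D_6$ | $3^2\times(T_2{:}3)$ | $3^2{:}(6\times2)$ |
| $M$ | $3^4$ | $3\mathrm{AB}_6\mathrm C_{50}\mathrm D_{24}$ | $3^2\times T_2$ | $3^2{:}(\mathrm{SL}_2(3)\times\mathrm{Dih}_{12})$ |
| $V_1\times P$ | $3^4$ | $3\mathrm C_{62}\mathrm D_{18}$ | $3^4$ | $3^3{:}(3^2{:}\mathrm{GL}_2(3))$ |
| – | $3^3$ | $3\mathrm C_{26}$ | $3^3.3^3$ | $\mathrm{SL}_3(3)$ |

### 5.2. Proof of Theorem 1.1 in case (A)

By Propositions 4.3 and 4.4, we may write $E=V_j\times U$ with $U\le H_j$. If $U$ is toral in $H_j$, or $L=G$, we may assume $E\le M$.

Here $|\bar S|\le p$. If $U\not\le Z$, then $UZ=S_{(p)}$, so we can choose a complement to $U$ with $j=0$. Thus the $\Gamma$-orbits are represented by the groups $V_0\times U$, and by the groups $V_1\times U$ with $U\le Z$. In both cases $U$ is taken up to the action of $\Omega$. This gives the rows of Table 2, and the centralisers are computed in $H_j$.

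In additive notation, $(\zeta,g,\omega)\in\Gamma$ stabilises $V_\sigma\times U$ exactly when
$$\omega U=U\qquad\text{and}\qquad \zeta+\omega\sigma-\sigma g\in\mathrm{Hom}(V,U).$$
Since $\Omega$ acts independently on $Z$ and on $\bar S$, this gives the formula for $\mathrm{Out}_G(E)$.

The groups $\mathrm{SL}_n$ and $\mathrm{Sp}_6$ have no non-toral $U$. Neither has $G_2$ for $p=3$, by Proposition 4.4. So only $U=P\le\mathrm{PGL}_p$ remains. This gives the two further groups, which are self-centralising by (S4). Each element of $P$ is $H_j$-conjugate into $Z$, so Table 1 gives their distributions. The normaliser quotient in $F_4$ is covered by Lemma 5.1 below.

Let $E=V_1\times P\le E_8$ with $p=3$. Its 3B-elements, together with $1$, form a hyperplane $E_0$. For $x\in E\setminus E_0$ we have $C_G(x)=\mathrm{SL}_9/3$. As $C_G(E)$ is finite, $E/\langle x\rangle$ is irreducible in $\mathrm{PGL}_9$. By (S4), $\mathrm{Out}_G(E)$ is transitive on the 162 choices of $x$, with stabiliser $\mathrm{Sp}_4(3)$.

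The order of $\mathrm{Out}_G(E)$ is therefore divisible by $3^8$, whereas $|\mathrm{GL}_4(3)|_3=3^6$. So it contains a nontrivial transvection with axis $E_0$, and by irreducibility it contains all of them. Hence $\mathrm{Out}_G(E)=3^4{:}(\mathrm{Sp}_4(3).2)$. An element that inverts $x\in V_1\setminus E_0$ cannot act symplectically on $E_0$. Otherwise we could make it trivial on $E_0$, and it would have determinant $-1$ on $V_1$. Thus the complement is $\mathrm{CSp}_4(3)$.

When $p\nmid|Z(G_{\rm sc})|$, elementary abelian $p$-subgroups of $G_{\rm ad}$ lift uniquely to $G_{\rm sc}$. This gives the statement on adjoint groups.

**Lemma 5.1.** *Let $U\le F_4$ be an elementary abelian 2-group. Then $R=\{1\}\cup(U\cap2\mathrm B)$ is a subgroup. The ranks $r$ of $R$ and $s$ of $U/R$ take exactly the values $r\le2$ and $s\le3$, and $C_{F_4}(U)=C_{r,s}$. Every class-preserving isomorphism between two such groups is induced by conjugation.*

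*Proof.* View $F_4$ as $H_0\le E_8$, with maximal torus $S$. The 2B-elements of $S_{(2)}$ are the involutions of $Z$, and the Weyl group induces the full stabiliser of $Z$. This proves the conjugacy statement for toral $U$, for which $s\le2$.

The representatives are $R$, $R\langle y\rangle$ and $R\langle y,y'\rangle$, with $R\le Z$. The first has centraliser $C_{r,0}$ by (S2). The other two centralisers are computed in $C_{F_4}(y)=(\mathrm{Sp}_2\times\mathrm{Sp}_6)/\pm1$, in which $S$ is the diagonal torus.

A non-toral $U$ is $V\times R$ with $R\le\mathrm{PGL}_2$, and Table 1 shows that $R$ is as stated. Every complement to $R$ is 2A-pure of rank three, hence non-toral. By Proposition 4.3, we may therefore assume that a given class-preserving isomorphism is the identity on $V$. It remains to note that any two embeddings of $2^r$ in $\mathrm{PGL}_2$ are conjugate. ∎

### 5.3. Proof of Theorem 1.1 for $G=E_8$ and $p=2$

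First suppose that $E$ contains a non-toral triple. Write $E=V_j\times U$ with $U\le H_j$ and $j$ **as small as possible**. Each $u\in U$ is $H_j$-conjugate to some $u_0\in S_{(2)}$, and Table 1 gives
$$\mu(v\sigma(v)u)=\nu(v)+\nu(\bar\sigma(v)+\bar u_0).\tag{5.1}$$
By minimality, $\bar u_0$ is never a nonzero element of $\bar\sigma(V)$. Otherwise $V_j\times\langle u\rangle$ would contain a conjugate of $V_{j-1}$.

**Case $j=0$.** Lemma 5.1 and (5.1) give type I.

**Case $j=1$.** Let $\tilde U\le\mathrm{Sp}_8$ be the preimage of $U$, and let $q:U\to\mathbb F_2$ be its squaring form. No element of $U$ is conjugate to $y$, so every element of $\tilde U\setminus\{\pm1\}$ has trace zero. Thus $q$ determines both $\tilde U$ and its character. Linearly equivalent symplectic representations are conjugate in the symplectic group. Hence every isometry between two such groups $U$ is induced by $H_1$.

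Write $q=0^r\perp\nu_e\perp(x_1x_2)^{\perp s}$, and let $R$ be the first summand. Let $U_0$ be the hyperbolic part, enlarged by the summand $\nu_2$ if $e=2$. The character of $\tilde U$ forces a decomposition
$$K^8=N_0\otimes K[R]\otimes N.$$
Here $N_0$ is the faithful irreducible module for $\tilde U_0$.

- For $e\le1$, the module $N_0$ is orthogonal of dimension $2^s$, and $N$ is symplectic of dimension $2m$. If $e=1$, the remaining generator acts on $N$ with square $-1$.
- For $e=2$, the module $N_0$ is symplectic of dimension $2^{s+1}$, and $N$ is orthogonal of dimension $m$.

Such a module exists exactly when $r+s\le2$.

The centraliser of $\tilde U$ is $I^{2^r}$, with $I=\mathrm{Sp}_{2m},\mathrm{GL}_m,\mathrm O_m$ for $e=0,1,2$. The quotient of $C_{H_1}(U)$ by $I^{2^r}/\pm1$ embeds in $\mathrm{Hom}(U,\pm1)$. Every character is realised, using $U_0$, the regular permutations of the eigenlines of $K[R]$, and, for $e=1$, an element of $\mathrm{Sp}(N)$ inverting the extra generator. This gives the stated centralisers.

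Put $\tau=\bar\sigma(v)\in\mathbb F_2$. Then (5.1) is $0$ for $\tau=1$, and is $\nu(v)+q(u)$ for $\tau=0$. So $E$ has type II.

**Case $j=2$.** Every element of $U$ is conjugate into $Z$. The preimage of $U$ in $\mathrm{SO}_8$ is therefore elementary abelian, and a complement to $\pm1$ acts by a multiple of its regular representation. So $U=2^r$ with $r\le3$, and the centraliser is found as in the previous case. All such embeddings of $2^r$ are conjugate under $\mathrm O_8$. They are also conjugate under $\mathrm{SO}_8$, because $U$ is centralised by a reflection. Formula (5.1) gives type III.

**Conjugacy and normalisers.** The groups $V_0,V_1,V_2$ contain $7,3,1$ elements of 2A, namely the nontrivial elements of $\ker\bar\sigma$. A toral $2^3$ contains an even number, since $\mu$ is quadratic on it. So $\mu$ recognises the non-toral subgroups $2^3$ and their types.

Let $f:E\to E'$ be an isomorphism preserving $\mu$. By Proposition 4.3(b), we may assume that $f$ is the identity on $V_j$. The same result shows that $U$ consists of those $x\in E$ for which $\langle v,v',x\rangle$ is toral for all $v,v'\in V_j$. Hence $f(U)=E'\cap H_j$. In each of the three cases we showed that $f|_U$ is then induced by $H_j$. Thus **$f$ is induced by $G$**, and in particular $\mathrm{Out}_G(E)=\mathrm{Aut}(E,\mu)$.

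It remains to separate the parameters. Type II has no 2A-pure $2^3$, because a quadratic form in three variables is isotropic. Type III has no 2A-pure $2^2$. So the three types are distinct.

In type I, the support of $\mu$ in $E/R$ is the union of two complementary subspaces, with zero removed. In type II, it spans the hyperplane $\tau=0$. These descriptions identify $R$ as the group of periods and give $\Delta$; type III is immediate. The sign of $|E\cap2\mathrm A|-|E|/4$ determines $e$, and the rank of $E$ then determines $s$.

**The exceptional subgroup.** By Proposition 4.4, the only remaining candidate is the preimage $E\le C_G(z)=\mathrm{HSpin}_{16}$ of the regular $2^4$.

Let $D_z$ be the preimage of the diagonal subgroup $2^{14}\le\mathrm{PSO}_{16}$. It is extraspecial, and its squaring map is half the weight of a sign vector, modulo 2. The weights occurring in $E$ are $0,8,16$, so $E\cong2^5$.

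The centraliser of $E/\langle z\rangle$ in $\mathrm{PSO}_{16}$ is $2^{14}{:}2^4$, where $2^4$ translates the coordinates. So $C=C_G(E)$ is finite and $E$ is non-toral. By (S1), $0=\dim C=|E\cap2\mathrm A|$. Hence $E$ contains no $V_j$, and the description above holds for every $z\in E\setminus1$.

The group $D_z$ induces the full group $2^4$ of transvections with centre $z$. As $z$ varies these generate $\mathrm{GL}_5(2)$. Also $|C|=2^{19}/2^4=2^{15}$.

To see that $C$ is special, put $D=C\cap\bigcap_zD_z$. Each $C/(C\cap D_z)$ is elementary abelian, so the Frattini subgroup of $C$ lies in $D$. The sign vectors of $C\cap D_z$ include all quadratic functions on $\mathbb F_2^4$, and no nontrivial translation fixes all of these modulo constants. So $Z(C)\le D$ as well.

Any $x\in D$ has $x^2\in\bigcap_z\langle z\rangle=1$. If $x\notin E$, then $x$ is conjugate to $xz$ in each $D_z$. So $\chi_G$ is a nonzero constant on $xE$. But $\chi_G$ sums to zero over both $E$ and $\langle E,x\rangle$, a contradiction. Thus $D=E$. Since $E$ is irreducible under its normaliser, $C=2^{5+10}$ is special with centre $E$. This proves (B).

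### 5.4. Proof of Theorem 1.1 for the adjoint groups

Let $(G,p)$ be $(E_{7,\rm ad},2)$ or $(E_{6,\rm ad},3)$. Take $z\in E_8$ in class 2A or 3B respectively. Let $\rho$ and $\pi$ be the projections of $C_{E_8}(z)=\mathrm{SL}_p\circ G_{\rm sc}$ to $\mathrm{PGL}_p$ and $G$.

Call an elementary abelian $p$-subgroup $\hat E\ni z$ *admissible* if $p=2$, or if $p=3$ and $\rho(\hat E)$ is non-toral. The latter condition says that $z$ lies in a non-toral subgroup $3^3$ of $\hat E$.

**Lemma 5.2.** *The map $\hat E\mapsto E=\pi(\hat E)\cong\hat E/\langle z\rangle$ gives a bijection from classes of admissible pairs $(\hat E,z)$ to classes of elementary abelian $p$-subgroups of $G$. For $p=3$, only subgroups with non-abelian preimage in $G_{\rm sc}$ are counted. The bijection preserves torality. The group $\mathrm{Out}_G(E)$ is induced by the stabiliser of $z$ in $\mathrm{Out}_{E_8}(\hat E)$, and*
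$$C_G(E)\cong C_{E_8}(\hat E)/C_{\mathrm{SL}_p}(\hat E).$$

*Proof.* Write elements of $\hat E$ as $x=ab$, with $a\in\mathrm{SL}_p$ and $b\in G_{\rm sc}$. For $p=2$, we have $\rho(x)=1$ exactly when $b^2=1$. For $p=3$, the commutator forms of the two components are opposite.

By (S4), in both cases $\hat E/\langle z\rangle$ is the graph of a homomorphism $E\to P$, and $E$ determines this homomorphism up to conjugacy in $\mathrm{PGL}_p$. This proves injectivity and the claim on normalisers. If $E$ is toral, its preimage is abelian, so $\rho(\hat E)$ is cyclic and $\hat E$ is toral. The converse is clear. It remains to prove surjectivity, and that $\pi$ maps $C_{E_8}(\hat E)$ onto $C_G(E)$.

*Let $p=2$.* If $b\in G_{\rm sc}$ and $b^2=1$, then $\mu(bz)=\mu(b)+1$, because the lattice $E_7$ is orthogonal to the root defining $z$. So $b$ is not conjugate to $bz$.

In the preimage of any $E$, such elements are therefore central. They form a subgroup, and squaring gives an anisotropic form on the quotient. The quotient has rank at most two, so it embeds in $P$. The graph of the resulting map $E\to P$ lifts to the required $\hat E$.

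A lift to $G_{\rm sc}$ of an element of $C_G(E)$ acts on $\hat E$ by $x\mapsto x\lambda(x)$, where $\lambda:\hat E\to\langle z\rangle$ is trivial on $\ker\rho$. An element of $Q_8\le\mathrm{SL}_2$ has the same effect. This gives the claim on centralisers.

*Let $p=3$.* Choose non-commuting $b,b'$ in the preimage of $E$. We first show that they have order 3. Represent $b$ by $\lambda/3$, with $\lambda$ in the weight lattice of $E_6$. Since $b$ is conjugate to $bz$, we have $w\lambda=\lambda+3\varpi$ for some Weyl group element $w$ and some weight $\varpi$ outside the root lattice. Now $(\varpi,\varpi)\in\frac43+2\mathbb Z$, and comparing norms gives
$$(\lambda,\varpi)=-\tfrac32(\varpi,\varpi)\in\mathbb Z.$$
So $\lambda$ lies in the root lattice and $b^3=1$. The same holds for $b'$.

Choose $a,a'\in\mathrm{SL}_3$ with the opposite commutator. Then $\hat V=\langle z,ab,a'b'\rangle$ is a non-toral $3^3$. A lift of any element of $C_G(\pi\hat V)$ can be corrected by an element of $\langle a,a'\rangle$ so as to centralise $\hat V$. Proposition 4.3 now gives $C_G(\pi\hat V)\cong\hat V/\langle z\rangle\times H_j$. Hence $E=\pi(\hat V\times U)$ for some $U\le H_j$, and $C_G(E)=\pi(\hat V\times C_{H_j}(U))$. ∎

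The classes of elements in (C) and (D) follow from
$$\chi_G(\pi x)=\frac1p\sum_{i=0}^{p-1}\chi_{E_8}(xz^i)-\chi_{\mathrm{PGL}_p}(\rho x).$$
The last character value is $p^2-1$ if $\rho x=1$, and $-1$ otherwise.

**Proof of (C).** We need the orbits of $\Delta$ on the support of $\mu$. Type I has two orbits if $s=1$ or $2$, and one otherwise. By Witt's theorem, type II has one orbit, together with the radical vector if $e=1$. Type III has one orbit. This gives $18+24+4=46$ classes.

The group $\Delta'$ is induced on the quotient by the stabiliser of $z$. In type II, the stabiliser in $\mathrm O(Q)$ of a non-radical $z$ is $2\times\mathrm{Sp}_{n-2}(2)$ for $n$ even, and $2^{2s+1}{:}\mathrm{Sp}_{2s}(2)$ for $n$ odd. The kernel of its action modulo $z$ is generated by the reflection in $z$.

If $\rho x\ne1$, then $x$ is conjugate to $xz$ under $\mathrm{SL}_2$. So $\ker\rho=\{x:\mu(x)\ne\mu(xz)\}$. This subgroup has index 4 in the starred rows, where consequently $C_{\mathrm{SL}_2}(\hat E)=\langle z\rangle$.

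In the other three rows it has index $1,2,2$. The subgroup $C_{\mathrm{SL}_2}(\hat E)$ is then, respectively, the first factor $\mathrm{SL}_2$ of $C_{r,1}$, its diagonal torus, and the scalar torus of $\mathrm{GL}_m^{2^r}/\pm1$. Indeed, these are identified as normal subgroups of the centralisers of $V_0\times\langle y\rangle$ and $V_1\times\langle y'\rangle$. This gives Table 3.

**Proof of (D).** For $\hat E=V_j\times U\le M$, the admissible choices of $z$ are the 3B-elements outside $S$. They form one orbit, by the formula in (A). For $V_1\times P$, all 3B-elements form one orbit under $\mathrm{Sp}_4(3)$. Lemma 5.2 now gives the first seven rows of Table 4. In the seventh, the stabiliser of $z$ is $3^4{:}(3^{1+2}{:}\mathrm{GL}_2(3))$.

If a non-toral $E$ has abelian preimage, then Proposition 4.4 and Lemmas 4.1 and 4.2 show that this preimage is conjugate to $V\times Z$. Lemma 4.1 gives the last row. This completes the proof of Theorem 1.1. ∎

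### 5.5. The normaliser extensions

A few rows of [ADL] describe $N_G(E)$ more finely than as $C_G(E).\mathrm{Out}_G(E)$. These descriptions come from the following observations.

(a) *If $L\ne G$, then $N_G(V)=N_1\times H_0$, with $N_1\cong N_X(V)/Z$.* We have $N_G(V)=N_X(V)H_0$. The group $N_X(V)$ centralises $S$, so it acts on $H_0$ by inner automorphisms. Let $N_1$ be the derived group of the centraliser of $H_0$ in $N_G(V)$. It supplements $H_0$, because $V.\mathrm{SL}_3(p)$ is perfect. It lies in $X$, so $N_1\cap H_0\le Z\cap Z(G)=1$. For $(E_7,2)$, this product contains the normalisers of $V_1$ and of those $V\times U$ with $U\cap Z=1$.

(b) *The extension $N_X(V)/Z$ depends only on $p$.* By the trace formula in (S1), the group $V$ of $G_2$ has finite centraliser in $B_3$ and $D_4$, and that of $F_4$ has finite centraliser in $E_6$. So $N_X(V)=Z\times N_Y(V)$, with $Y=G_2,F_4,E_8$ for $p=2,3,5$.

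(c) *For odd $p$, the group $N_Y(V)$ splits over $V$.* By Gaschütz's theorem, it suffices to split the stabiliser $p^{1+4}.\mathrm{SL}_2(p)$ of $z$ inside $\mathrm{SL}_p^2/\langle\kappa\rangle$. An involution $\iota$ in this stabiliser has centraliser $\langle z\rangle\times\mathrm{SL}_2(p)$. For $p=5$ this holds because $\mathrm{SL}_2(5)$ is perfect with trivial multiplier; for $p=3$, use the diagonal $\mathrm{PGL}_3$. The group $V/\langle z\rangle$ is the diagonal of $P\times P$. If $V^-$ is the preimage of the antidiagonal, then $[V^-,\iota]{:}\mathrm{SL}_2(p)$ is a complement to $V$.

(d) *For $p=2$, it does not split.* The split extension contains $2^4$, and $G_2$ does not. The direct factors printed as $2^3{:}\mathrm{SL}_3(2)$ in [ADL, Table 5] should therefore be read as the non-split extension.

## 6. From algebraic groups to finite groups

The remaining steps of the method in [ADL] are standard, and we include them for completeness.

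**Proposition 6.1.** *Let $G$ be connected reductive, with maximal torus $T$ and Weyl group $W$. For a finite subgroup $A$, write $N=N_G(A)$ and $C=C_G(A)$.*

(a) *The classes of toral elementary abelian $p$-subgroups correspond to the $W$-orbits of subspaces $A\le T_{(p)}$. The root system $\Phi_A$ of $C^\circ$ consists of the roots trivial on $A$, and*
$$N/C^\circ\cong N_W(A)/W(\Phi_A),\qquad C/C^\circ\cong C_W(A)/W(\Phi_A).$$

(b) *Let $F$ be a Steinberg endomorphism and $A\le G^F$. The $G^F$-classes of $G$-conjugates of $A$ contained in $G^F$ correspond to the $F$-classes of $N/C^\circ$ contained in $C/C^\circ$. If $A_w$ corresponds to $w=\dot wC^\circ$, then*
$$N_{G^F}(A_w)\cong(C^\circ)^{\dot wF}.(N/C^\circ)^{wF},\qquad C_{G^F}(A_w)\cong(C^\circ)^{\dot wF}.(C/C^\circ)^{wF}.$$

*Proof.* Part (a) follows from (S1) and Lemma 3.1(b) with $S=T$.

For (b), note that $N^\circ=C^\circ$. By the Lang–Steinberg theorem [MT, Theorem 21.11], the $G^F$-classes of $F$-stable conjugates ${}^gA$ correspond to the $F$-classes of $N/C^\circ$, through $\dot w=g^{-1}F(g)$. Conjugation by $g$ identifies $F$ on ${}^gN$ with $\dot wF$ on $N$. So ${}^gA\le G^F$ exactly when $\dot w\in C$. Applying the Lang–Steinberg theorem in $C^\circ$ shows that each $\dot wF$-stable coset contains a fixed element, which gives the two extensions. ∎

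## References

[ADL] J. An, H. Dietrich, A. J. Litterick, *Elementary abelian subgroups: from algebraic groups to finite groups*, Trans. Amer. Math. Soc. 377 (2024), 8335–8380. Numbering follows arXiv:2303.02364.

[AGMV] K. K. S. Andersen, J. Grodal, J. M. Møller, A. Viruel, *The classification of $p$-compact groups for $p$ odd*, Ann. of Math. 167 (2008), 95–210.

[Al] A. V. Alekseevskii, *Finite commutative Jordan subgroups of complex simple Lie groups*, Funct. Anal. Appl. 8 (1974), 277–279.

[BFM] A. Borel, R. Friedman, J. W. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002), no. 747.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[Gr] R. L. Griess, Jr., *Elementary abelian $p$-subgroups of algebraic groups*, Geom. Dedicata 39 (1991), 253–305.

[KS] V. G. Kac, A. V. Smilga, *Vacuum structure in supersymmetric Yang–Mills theories with any gauge group*, arXiv:hep-th/9902029.

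[MT] G. Malle, D. Testerman, *Linear algebraic groups and finite groups of Lie type*, Cambridge University Press, 2011.

[St] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975), 63–92.

[Wo] J. A. Wood, *Spinor groups and algebraic coding theory*, J. Combin. Theory Ser. A 51 (1989), 277–313.

[Yu1] J. Yu, *Elementary abelian 2-subgroups of compact Lie groups*, Geom. Dedicata 167 (2013), 245–293.

[Yu2] J. Yu, *Maximal abelian subgroups of compact simple Lie groups of type E*, arXiv:1403.2680.
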